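\documentclass[12pt,reqno]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,enumerate,hyperref}
\newgeometry{vmargin={35mm},hmargin={30mm,30mm}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{theorem2}{Theorem}[section]
\newtheorem{lemma}[theorem2]{Lemma}
\numberwithin{equation}{section}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Scal}{\mathrm{Scal}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}
\title{Balanced metrics and the rigidity of the `odd' Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hall, and independently Schwahn and Semmelmann, proved that the Fubini--Study metric on $G_m(\C^{n+m})$ is rigid when $m,n\geq2$ and $n+m$ is odd. We give a short proof. We write down a curve of balanced Hermitian metrics along which the Einstein--Hilbert functional can be evaluated exactly, using only the moments of a beta distribution. Koiso's obstruction is the third derivative of the resulting function of one variable.
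\end{abstract}
\maketitle

\section{Introduction}
\subsection{The main theorem and method of proof}
An Einstein metric on a closed manifold is \emph{rigid} if it is isolated in the moduli space, that is, if every nearby Einstein metric arises from it by scaling and a diffeomorphism. Koiso \cite{Koi80,Koi82,Koi83} showed that most compact irreducible symmetric spaces are rigid because they have no infinitesimal Einstein deformations (EIDs). The Grassmannians $G_m(\C^{n+m})$ with $m,n\geq2$ are among the exceptions: their EIDs form a copy of $\mathfrak{su}_{n+m}$. We give a new proof of the following result of Hall \cite{Hall} and of Schwahn and Semmelmann \cite{SS}.

\begin{theorem}\label{Thm:Main}
If $m,n\geq2$ and $n+m$ is odd, then the Fubini--Study metric on $G_m(\C^{n+m})$ is rigid.
\end{theorem}

The obstruction to integrating an EID to second order is governed by a cubic form $\Psi$. By symmetry, $\Psi$ is a constant times the cubic invariant of $\mathfrak{su}_{n+m}$, and the whole difficulty is to show that this constant is not zero.

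Now $\Psi$ is the third derivative of the Einstein--Hilbert functional along \emph{any} curve of metrics with the right tangent, so we may choose the curve. In Section \ref{Sec:3} we attach to each inner product on $\C^{n+m}$ a Hermitian metric on the Grassmannian which is balanced. This property does two jobs. Its linearisation produces the EIDs, and it lets us find the total scalar curvature from first derivatives of the metric alone. In Section \ref{Sec:4} we vary the inner product along a single vector. All integrals then become one-dimensional, and a Taylor expansion finishes the proof.

\subsection{The work of Hall, Nagy, Schwahn, and Semmelmann}
The case $m=2$ is due to Nagy and Semmelmann \cite{NS}. Both proofs of the general case (see also the joint article \cite{HSS}) construct the EIDs and substitute them into an integral formula for the obstruction. Hall uses Koiso's formula, local coordinates, Selberg-type integrals and computer algebra. Schwahn and Semmelmann use the formula of \cite{NS}, parallel $4$-forms, and a calculus of Casimir operators and invariant cubic forms. We need neither integral formula and quote no result of these papers in the proof.

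Several of our ideas do come from earlier work. The reduction to one constant and the final parity argument are those of Batat, Hall, Murphy and Waldron \cite{BHMW}. Hall likewise finds the constant from one well-chosen matrix. That the obstruction is a third variation is pointed out in \cite{SS}. The tangent vectors to our family of metrics are combinations of tensors studied by Gasqui and Goldschmidt \cite{GG} and by Hall. What is new, to our knowledge, is the use of the balanced family and the exact evaluation of the functional on it.

In Section \ref{Sec:5} we check that our constant agrees with Hall's, and recover the result of \cite{SS} for even $n+m$.

\section{Background on Einstein deformations and Hermitian metrics}\label{Sec:2}
In this section $(\cM,g)$ is a closed manifold of real dimension $2d\geq4$ with $\Ric(g)=\lambda g$ and $\lambda>0$. A general reference is \cite[Chapters 4 and 12]{Bes}.

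\subsection{First order variations}
The space $\varepsilon(g)$ of EIDs consists of the symmetric $2$-tensors $h$ with
\[
\tr_g h=0,\qquad \dv h=0,\qquad \Delta_Lh=2\lambda h,
\]
where $\Delta_L$ is the Lichnerowicz Laplacian. Like the earlier proofs, ours rests on three classical facts.

\begin{theorem2}[Koiso]\label{Thm:Koiso}\leavevmode
\begin{enumerate}[\upshape(i)]
\item {\upshape(\cite{Koi83}, \cite[Theorem 12.49]{Bes}, with Ebin's slice theorem.)} There is a finite-dimensional real analytic manifold $\mathcal Z$ of metrics through $g$, with $T_g\mathcal Z=\varepsilon(g)$, such that any neighbourhood of $g$ in $\mathcal Z$ contains, up to scaling and diffeomorphism, all Einstein metrics sufficiently close to $g$.
\item {\upshape(\cite[\S5]{Koi82}.)} On a symmetric space $G/K$ with $G$ compact and simple, $\Delta_L$ is the Casimir operator of $G$. In particular, it acts as $2\lambda$ on every copy of the adjoint representation among the functions or the symmetric $2$-tensors.
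\item {\upshape(\cite{Koi80}, \cite[Proposition 2.40]{GG}.)} For $G_m(\C^{n+m})$ with $m,n\geq2$ we have $\varepsilon(g)\cong\mathfrak{su}_{n+m}$.
\end{enumerate}
\end{theorem2}

\subsection{The third variation of the Einstein--Hilbert functional}
For metrics $\hat g$ near $g$, put
\[
\cS(\hat g)=\log\int_{\cM}\Scal_{\hat g}\,dV_{\hat g}-\frac{d-1}{d}\log\Vol(\hat g).
\]
This is invariant under scaling and diffeomorphisms. Let $\cE(\hat g)=\Ric(\hat g)-\frac{\bar s}{2d}\hat g$, where $\bar s$ is the average scalar curvature of $\hat g$. The first variation is
\begin{equation}\label{Eqn:first}
\cS'_{\hat g}(\eta)=-\frac{\big\langle \cE(\hat g)-\frac12(\tr_{\hat g}\cE(\hat g))\,\hat g,\ \eta\big\rangle_{L^2(\hat g)}}{\int_{\cM}\Scal_{\hat g}\,dV_{\hat g}}.
\end{equation}
So Einstein metrics are critical points. For $h\in\varepsilon(g)$ we have $\cE'_g(h)=\frac12\Delta_Lh-\lambda h=0$, and hence $\cS''_g(h,\eta)=0$ for \emph{every} symmetric tensor $\eta$. Define
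\[
\Psi(h)=\cS'''_g(h,h,h),\qquad h\in\varepsilon(g).
\]

\begin{lemma}\label{Lem:criterion}\leavevmode
\begin{enumerate}[\upshape(i)]
\item Let $g(t)$ be a smooth curve of metrics with $g(0)=g$ and $\dot g(0)=h+\mathcal L_Xg+cg$, where $h\in\varepsilon(g)$, $X$ is a vector field and $c\in\mathbb R$. Then
\[
\cS(g(t))=\cS(g)+\tfrac16\Psi(h)t^3+O(t^4).
\]
\item If $0$ is the only critical point of $\Psi$ on $\varepsilon(g)$, then $g$ is rigid.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Rescaling by $e^{-ct}$ and pulling back by the flow of $-X$, we may assume $\dot g(0)=h$. Now apply the chain rule. Since $\cS'_g=0$ and $\cS''_g(h,\cdot)=0$, the only term of the first three derivatives that survives is $\cS'''_g(h,h,h)$.

(ii) Parametrise $\mathcal Z$ near $g$ by a map $\phi$ on a ball in $\varepsilon(g)$, with $\phi(0)=g$ and $\dd\phi_0=\mathrm{id}$. By (i), the smooth function $\cS\circ\phi$ has gradient $\frac16\nabla\Psi(h)+O(|h|^3)$. By hypothesis and homogeneity, $|\nabla\Psi(h)|\geq c|h|^2$ for some $c>0$. Thus $0$ is an isolated critical point of $\cS\circ\phi$, and $g$ is isolated among the Einstein metrics in $\mathcal Z$. Now use Theorem \ref{Thm:Koiso}(i).
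\end{proof}

\subsection{Balanced metrics}
Suppose now that $g$ is K\"ahler--Einstein. We identify a Hermitian metric $\hat g$ on $T^{1,0}\cM$ with the Riemannian metric $2\operatorname{Re}\hat g$, and write $\hat\omega$ for its fundamental form. On holomorphic coordinate vectors, the torsion $T$ of its Chern connection is given by
\[
\hat g(T(Z,X),Y)=(\partial_Z\hat g)(X,Y)-(\partial_X\hat g)(Z,Y).
\]
We set $|T|^2=\sum_{i,j}|T(e_i,e_j)|^2$ for a $\hat g$-unitary frame $\{e_i\}$. The metric is \emph{balanced} if $\tr T(Z,\cdot)=0$ for all $Z$, or equivalently if $\dd\hat\omega^{d-1}=0$ \cite{Mic}. In that case Gauduchon's comparison of the Riemannian and Chern scalar curvatures (\cite{Gau}; we use the form in \cite[Corollary 1.13]{LY}) reads
\[
\Scal_{\hat g}=2\hat g^{i\bar j}\rho_{i\bar j}-\tfrac12|T|^2,\qquad \rho_{i\bar j}=-\partial_i\partial_{\bar j}\log\det\hat g .
\]
The form $\rho=\sqrt{-1}\rho_{i\bar j}\,\dd w_i\wedge\dd\bar w_j$ is cohomologous to the Ricci form $\lambda\omega$ of $g$. As $\hat\omega^{d-1}$ is closed, $\int\rho\wedge\hat\omega^{d-1}=\lambda\int\omega\wedge\hat\omega^{d-1}$. Therefore every balanced metric satisfies
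\begin{equation}\label{Eqn:total}
\int_{\cM}\Scal_{\hat g}\,dV_{\hat g}=\int_{\cM}\Big(2\lambda\,\hat g^{i\bar j}g_{i\bar j}-\tfrac12|T|^2\Big)dV_{\hat g}.
\end{equation}

\section{An explicit family of metrics on the Grassmannian}\label{Sec:3}
From now on $m,n\geq2$ and
\[
N=n+m,\qquad d=mn,\qquad k=\frac{n-m}{d-1},\qquad \cM=G_m(\C^N).
\]
Note that
\begin{equation}\label{Eqn:k}
(d-1)^2(1-k^2)=(m^2-1)(n^2-1)>0.
\end{equation}

\subsection{The balanced metrics}
The holomorphic tangent space at a plane $U$ is $\Hom(U,U^\perp)$. The Fubini--Study metric is $g(X,Y)=\tr(XY^*)$, and it is K\"ahler--Einstein with $\lambda=N$.

Let $A$ be a positive definite Hermitian $N\times N$ matrix. With respect to $\C^N=U\oplus U^\perp$, let $A_U\colon U\to U$ and $B_U\colon U^\perp\to U$ be the two blocks in the first row of $A$. Define
\begin{equation}\label{Eqn:gA}
g_A(X,Y)=(\det A_U)^k\,\tr\big(XA_U^{-1}Y^*\big).
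\end{equation}
The map $A\mapsto g_A$ is $SU_N$-equivariant, and $g_I=g$.

\begin{lemma}\label{Lem:balanced}
The metric $g_A$ is balanced, and
\begin{gather*}
dV_{g_A}=(\det A_U)^{k-m}dV_g,\qquad g_A^{i\bar j}g_{i\bar j}=n(\det A_U)^{-k}\tr A_U,\\
|T|^2=2(d-1)(1-k^2)(\det A_U)^{-k}\tr\big(B_U^*A_U^{-1}B_U\big).
\end{gather*}
\end{lemma}
\begin{proof}
The first two formulae give the determinant, and the trace of the inverse, of the endomorphism $X\mapsto(\det A_U)^kXA_U^{-1}$; here we use $kd-n=k-m$.

To find the torsion at $U$, use the chart that sends $W\in\Hom(U,U^\perp)$ to its graph. The maps $u\mapsto u+Wu$ and $q\mapsto q-W^*q$ identify $U$ and $U^\perp$ with the graph and its orthogonal complement. Up to $O(|W|^2)$ they are isometries, and they identify the coordinate vector $X$ with the homomorphism $X$. So, up to $O(|W|^2)$, the metric is given in this chart by (\ref{Eqn:gA}) with $A_U$ replaced by $A_U+B_UW+W^*B_U^*$. Writing $\beta=A_U^{-1}B_U$, we obtain at $W=0$
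\[
(\partial_Zg_A)(X,Y)=g_A\big(k\tr(\beta Z)X-X\beta Z,\ Y\big).
\]
Hence $T=T_1+kT_2$, where
\[
T_1(Z,X)=Z\beta X-X\beta Z,\qquad T_2(Z,X)=\tr(\beta Z)X-\tr(\beta X)Z.
\]
The traces of $T_1(Z,\cdot)$ and $T_2(Z,\cdot)$ are $(m-n)\tr(\beta Z)$ and $(d-1)\tr(\beta Z)$. By the choice of $k$, the metric is balanced.

Give $U$ the inner product defined by $A_U$, and multiply the inner product of $U^\perp$ by $(\det A_U)^k$. Then $g_A$ is the Hilbert--Schmidt inner product, and $\beta$ has squared Hilbert--Schmidt norm $|\beta|^2=(\det A_U)^{-k}\tr(B_U^*A_U^{-1}B_U)$. In orthonormal bases the matrix units $E_{ir}$ form a unitary frame, and $E_{ir}\beta E_{js}=\beta_{rj}E_{is}$. Summing over $Z$ and $X$ in this frame gives
\[
\sum|Z\beta X|^2=d|\beta|^2,\qquad \sum\langle Z\beta X,X\beta Z\rangle=|\beta|^2,
\]
and the same two identities hold with $\tr(\beta Z)X$ and $\tr(\beta X)Z$ in place of $Z\beta X$ and $X\beta Z$. Thus $|T_1|^2=|T_2|^2=2(d-1)|\beta|^2$. Finally,
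\[
\langle T,T_2\rangle=2\sum_Z\overline{\tr(\beta Z)}\,\tr T(Z,\cdot)=0,
\]
so $|T|^2=|T_1|^2-k^2|T_2|^2$.
\end{proof}

\subsection{The deformations}
For a Hermitian matrix $\gamma$, let $h_\gamma=\frac{\dd}{\dd t}\big|_{t=0}\,g_{I+t\gamma}$. This tensor is linear and equivariant in $\gamma$, and $h_I$ is a constant multiple of $g$.

\begin{lemma}\label{Lem:EID}
For trace-free $\gamma$, the tensor $\cD_\gamma=h_\gamma+\frac1{2N}\Hess(\tr_gh_\gamma)$ is an EID.
\end{lemma}
\begin{proof}
Write $h=h_\gamma$, and let $u=\tr_gh$ be its Riemannian trace. Both $u$ and $\cD_\gamma$ depend linearly and equivariantly on $\gamma\in\sqrt{-1}\mathfrak{su}_N$. So Theorem \ref{Thm:Koiso}(ii) gives $\Delta u=2Nu$ and $\Delta_L\cD_\gamma=2N\cD_\gamma$.

Differentiating the balanced condition for $g_{I+t\gamma}$ at $t=0$ gives $\sum_j\nabla_jh_{i\bar j}=\sum_j\nabla_ih_{j\bar j}$ in a unitary frame. This says that $\dv h=\frac12\dd u$. On the other hand,
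\[
\tr_g\Hess u=-2Nu,\qquad \dv\Hess u=-\dd\Delta u+\Ric(\nabla u,\cdot)=-N\dd u.
\]
Hence $\cD_\gamma$ is trace-free and divergence-free.
\end{proof}

\section{Computing the obstruction}\label{Sec:4}
\subsection{The functional along one curve}
Fix a unit vector $v\in\C^N$ and put
\[
z=1-e^{-t},\qquad A=I-zvv^*,\qquad g(t)=g_A .
\]
Divide all volume forms by $\Vol(g)$; this only adds a constant to $\cS$. We write $(a)_j=a(a+1)\cdots(a+j-1)$ and use Gauss's series
\[
F(a,b;c;z)=\sum_{j\geq0}\frac{(a)_j(b)_j}{(c)_j}\frac{z^j}{j!}.
\]
Set
\[
\kappa=\frac{(m^2-1)(n^2-1)}{N^2(N+1)}.
\]

\begin{lemma}\label{Lem:exact}
For small $t$,
\[
\Vol(g(t))=F_0,\qquad \frac1{2Nd}\int_{\cM}\Scal_{g(t)}\,dV_{g(t)}=F_1-\frac{\kappa z^2}{2(d-1)}F_2,
\]
where
\begin{gather*}
F_0=F(m-k,m;N;z),\qquad F_1=F(m-1,m+1;N;z),\\
F_2=F(m+1,m+1;N+2;z).
\end{gather*}
\end{lemma}
\begin{proof}
Write $v=v_1+v_2\in U\oplus U^\perp$ and let $x(U)=|v_1|^2$. Then $A_U=I-zv_1v_1^*$ and $B_U=-zv_1v_2^*$, so
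\[
\det A_U=1-zx,\qquad \tr A_U=m-zx,\qquad \tr\big(B_U^*A_U^{-1}B_U\big)=\frac{z^2x(1-x)}{1-zx}.
\]
By Lemma \ref{Lem:balanced} and (\ref{Eqn:total}), the volume is $\int(1-zx)^{k-m}dV_g$, and the second quantity in the statement is
\begin{equation}\label{Eqn:integrand}
\int_{\cM}\left(\frac{m-zx}{m(1-zx)^m}-\frac{(d-1)(1-k^2)}{2Nd}\cdot\frac{z^2x(1-x)}{(1-zx)^{m+1}}\right)dV_g .
\end{equation}

By unitary invariance, $x$ is distributed like the squared length of the first $m$ coordinates of a random unit vector in $\C^N$. This is the beta distribution with parameters $m$ and $n$, so
\[
\int x^j\,dV_g=\frac{(m)_j}{(N)_j},\qquad \int x^{j+1}(1-x)\,dV_g=\frac{d}{N(N+1)}\cdot\frac{(m+1)_j}{(N+2)_j}.
\]
Expand $(1-zx)^{-a}=\sum_j(a)_j(zx)^j/j!$ and integrate term by term. This gives $F_0$ and, with (\ref{Eqn:k}), the term involving $F_2$. In the first fraction of (\ref{Eqn:integrand}), the coefficient of $(zx)^j/j!$ is $(m-1)_j(m+j)/m$. Since $(m)_j(m+j)/m=(m+1)_j$, this fraction integrates to $F_1$.
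\end{proof}

\subsection{The cubic term}
We abbreviate $\tau=\dfrac{t^3}{6N(N+2)}$ and write $\equiv$ for equality modulo $O(t^4)$.

\begin{lemma}\label{Lem:log}
With $z=1-e^{-t}$,
\[
\log F(a,b;N;z)\equiv\frac{ab}{N}\,t-\frac{ab(N-a)(N-b)}{N^2(N+1)}\left(\frac{t^2}2-(N-2a)(N-2b)\,\tau\right).
\]
\end{lemma}
\begin{proof}
Let $R=\frac{\dd}{\dd t}\log F=R_0+R_1t+R_2t^2+\cdots$. As $\frac{\dd}{\dd t}=(1-z)\frac{\dd}{\dd z}$, Gauss's equation $z(1-z)F''+(N-(a+b+1)z)F'-abF=0$ becomes
\[
\dot R+(R-a)(R-b)+\frac{NR-ab}{z}=0.
\]
Insert $\frac1z=\frac1t+\frac12+O(t)$. The coefficients of $t^{-1}$, $t^0$ and $t^1$ give
\[
R_0=\frac{ab}N,\qquad (N+1)R_1=-\frac{ab(N-a)(N-b)}{N^2},
\]
\[
(N+2)R_2=-\Big(2R_0-a-b+\frac N2\Big)R_1=-\frac{(N-2a)(N-2b)}{2N}R_1.
\]
Now integrate in $t$.
\end{proof}

\begin{lemma}\label{Lem:cubic}
We have $\cS(g(t))-\cS(g)\equiv2\kappa(1-k^2)\,\tau$.
\end{lemma}
\begin{proof}
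By Lemma \ref{Lem:exact},
\begin{equation}\label{Eqn:three}
\cS(g(t))-\cS(g)=\log F_1-\frac{d-1}d\log F_0+\log\left(1-\frac{\kappa z^2F_2}{2(d-1)F_1}\right).
\end{equation}
We expand the three terms in turn, using $n-m=k(d-1)$. Lemma \ref{Lem:log} gives at once
\begin{equation}\label{Eqn:t1}
\log F_1\equiv\frac{m^2-1}N\,t-\kappa\,\frac{t^2}2+\kappa\big(k^2(d-1)^2-4\big)\tau .
\end{equation}
For $F_0$ the parameters $a=m-k$ and $b=m$ satisfy
\begin{gather*}
ab=\frac{d(m^2-1)}{d-1},\qquad (N-a)(N-b)=\frac{d(n^2-1)}{d-1},\\
(N-2a)(N-2b)=k^2(d^2-1),
\end{gather*}
and therefore
\begin{equation}\label{Eqn:t2}
-\frac{d-1}d\log F_0\equiv-\frac{m^2-1}N\,t+\frac{\kappa d}{d-1}\,\frac{t^2}2-\kappa k^2d(d+1)\,\tau .
\end{equation}
For the last term we need only the linear terms of $F_1$ and $F_2$:
\[
\frac{z^2F_2}{F_1}\equiv t^2-\left(1+\frac{m^2-1}N-\frac{(m+1)^2}{N+2}\right)t^3=t^2-6(m^2+n^2-2)\,\tau .
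\]
As $m^2+n^2-2=k^2(d-1)^2+2(d-1)$, this yields
\begin{equation}\label{Eqn:t3}
\log\left(1-\frac{\kappa z^2F_2}{2(d-1)F_1}\right)\equiv-\frac{\kappa}{d-1}\,\frac{t^2}2+\kappa\big(3k^2(d-1)+6\big)\tau .
\end{equation}
Add (\ref{Eqn:t1})--(\ref{Eqn:t3}). The terms in $t$ and $t^2$ cancel, as Lemma \ref{Lem:criterion}(i) predicts. The coefficient of $\kappa\tau$ is
\[
2+k^2\big((d-1)^2-d(d+1)+3(d-1)\big)=2-2k^2.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{Thm:Main}}
\begin{proof}
Let $\gamma_0=\frac1NI-vv^*$. The tangent $\dot g(0)=h_{-vv^*}$ differs from the EID $\cD_{\gamma_0}$ by a Hessian, which is a Lie derivative of $g$, and by a constant multiple of $g$. By Lemmas \ref{Lem:criterion}(i) and \ref{Lem:cubic} and by (\ref{Eqn:k}),
\begin{equation}\label{Eqn:value}
\Psi(\cD_{\gamma_0})=\frac{2\kappa(1-k^2)}{N(N+2)}=\frac{2(m^2-1)^2(n^2-1)^2}{(mn-1)^2N^3(N+1)(N+2)}\neq0 .
\end{equation}
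In particular, the equivariant map $\gamma\mapsto\cD_\gamma$ from $\sqrt{-1}\mathfrak{su}_N$ to $\varepsilon(g)$ is not zero. It is injective because its domain is irreducible, and so it is an isomorphism by Theorem \ref{Thm:Koiso}(iii).

The cubic form $\gamma\mapsto\Psi(\cD_\gamma)$ is invariant under conjugation. It is therefore a symmetric cubic in the eigenvalues of $\gamma$. These sum to zero, so $\Psi(\cD_\gamma)=C\tr(\gamma^3)$ for a constant $C$, and $C\neq0$ by (\ref{Eqn:value}).

Thus $\cD_\gamma$ is a critical point of $\Psi$ exactly when $\tr(\gamma^2\eta)=0$ for all trace-free Hermitian $\eta$, that is, when $\gamma^2=\mu^2I$ for some real $\mu$. In that case all eigenvalues of $\gamma$ are $\pm\mu$. As $N$ is odd, $0=\tr\gamma$ is an odd multiple of $\mu$, and so $\gamma=0$. By Lemma \ref{Lem:criterion}(ii), the metric $g$ is rigid.
\end{proof}

\section{The earlier computations revisited}\label{Sec:5}
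Nothing in this section is needed for Theorem \ref{Thm:Main}. For $h,h'\in\varepsilon(g)$, differentiating (\ref{Eqn:first}) twice along $g+th$ gives
\[
\cS'''_g(h,h,h')=-\frac1{2Nd}\big\langle\cE''_g(h,h),h'\big\rangle_{L^2}.
\]
By \cite[Lemma 4.7]{Koi82}, an EID $h$ is integrable to second order exactly when the right-hand side vanishes for all $h'$, that is, when $h$ is a critical point of $\Psi$. Only the last paragraph of the proof above used the parity of $N$. So for all $m,n\geq2$, including $m=n$, the deformation $\cD_\gamma$ is integrable to second order if and only if $\gamma^2$ is a multiple of $I$. This is the description found in \cite{SS}. For odd $N$ it says that every non-zero EID is obstructed at second order.

Koiso's integral is $\mathcal I(h)=2\langle\cE''_g(h,h),h\rangle_{L^2}=-4Nd\,\Psi(h)$, and the deformation that Hall attaches to $\gamma$ is $N(d-1)\cD_\gamma$. For $m\neq n$, he finds that $\mathcal I$ takes on it the value
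\[
\frac{4(m^2-1)^2(n^2-1)^2N^4(d-1)}{n-m}\int f_\gamma^3\,dV_g,\qquad f_\gamma(U)=\tr\gamma_U ,
\]
where $\gamma_U$ is the block of $\gamma$ on $U$. For $\gamma=\gamma_0$ we have $f_\gamma=\frac mN-x$, whose cube has integral $-2d(n-m)/\big(N^3(N+1)(N+2)\big)$. Hall's formula and (\ref{Eqn:value}) then both give
\[
\mathcal I\big(N(d-1)\cD_{\gamma_0}\big)=-\frac{8Nd(d-1)(m^2-1)^2(n^2-1)^2}{(N+1)(N+2)} .
\]

\end{document}
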